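\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\vdel}{\dot{\partial}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the Bochner-Weitzenb\"ock formula\\
on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ohta and Sturm's Bochner-Weitzenb\"ock formula
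on weighted Finsler manifolds, in both its point-wise and its integrated form.
In coordinates in which the measure is the Lebesgue measure, the formula
reduces to the chain rule and the completion of a square.
The calculation remains valid at the zeros of a vector field,
so that the integrated formula follows by mollification.
\end{abstract}

\section{Introduction}

Ricci curvature enters the analysis of a manifold mainly through the
Bochner-Weitzenb\"ock formula.
On an $n$-dimensional \emph{Finsler manifold} $(M,F)$ with a smooth measure $m$,
the gradient $\Nabla$ and the Laplacian $\Lap$ are nonlinear, and $\Nabla u$
need not be differentiable at the critical points of a smooth function $u$.
Ohta and Sturm \cite[Theorems~3.3, 3.6]{OS} showed that, nevertheless,
\begin{equation}\label{eq:intr1}
\Delta^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg) -D(\Lap u)(\Nabla u)
 =\Ric_{\infty}(\Nabla u) +\| \Nabla^2 u \|_{HS(\Nabla u)}^2
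\end{equation}
holds point-wise off the critical set of $u$ and weakly on all of $M$,
together with an inequality involving $\Ric_N$ for each $N \in [n,\infty]$.
This is the basis of their gradient and Harnack estimates,
and of many later results (see \cite{WX} and the survey \cite{Osur}).

The proof in \cite{OS} has two parts.
\begin{itemize}
\item
For the point-wise formula, a vector field is transported along geodesics.
A Riccati equation for the resulting Jacobi fields is combined with the
pressureless Euler equation and with a calculation of traces
in terms of the Chern connection.
\item
For the integrated formula, the test function is truncated near the critical
set and the error is estimated. Then $u$ is approximated by smooth functions.
\end{itemize}
The extensions of the point-wise formula to Hamiltonian systems
\cite[Theorem~4.4]{Oham} and to Finsler spacetimes \cite[Proposition~5.3]{COO}
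also rest on a Riccati equation.
Another approach is to commute covariant derivatives.
This is done with the Chern connection, for pregeodesic vector fields,
in \cite[Theorem~2.2]{Mi}, and with the Levi-Civita connection,
for Hamiltonians which are functions of a Lorentzian norm,
in \cite[Lemma~12]{BGMOS}.
\bigskip

The aim of this note is to prove both theorems of Ohta and Sturm
(Theorems~\ref{th:pw}, \ref{th:int} below) with partial derivatives alone.
We choose coordinates adapted to the \emph{measure} instead of the metric,
namely such that $dm=dx^1 \cdots dx^n$.
Let $G^i$ be the coefficients of the geodesic equation and
$N^i_j=\frac{1}{2}\del G^i/\del v^j$.
In these coordinates the second derivatives of $G^i$ cancel
in the definition of the weighted Ricci curvature, which becomes
\begin{equation}\label{eq:intr2}
\Ric_{\infty}=\frac{\del G^i}{\del x^i}-N^i_j N^j_i.
\end{equation}
Now take the ordinary divergence of $V^j \del_j V^i+G^i(V)$ and complete the
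square. For $V=\Nabla u$ the result is \eqref{eq:intr1}.
Moreover, $G^i$ is $\cC^1$ across the zero section, so the calculation holds
also where $V$ vanishes.
We can therefore reach the integrated formula by mollifying the vector field
$\Nabla u$, with no truncation near the critical set.
As a by-product we obtain a weak formula for all $u \in H^2_{\loc}(M)$
(Corollary~\ref{cr:H2}).
\medskip

Several ingredients are borrowed.
The plan of treating general vector fields first is that of \cite{OS},
and the Riemannian prototype is Yano's integral formula \cite{Ya}.
Simplifying the Ricci tensor by coordinates with unit volume density is
Einstein's device \cite{Ei}.
The identity \eqref{eq:intr2} is an immediate consequence of the well-known
local expression of the $\bS$-curvature (\cite[\S 7.3]{Sh}), and we claim no
novelty for it; see also \cite[Remark~2.23]{EMOO} for a rewriting of the weighted
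Ricci curvature in low regularity.
Our contribution is to use it in place of both parts of the argument above.

\section{Finsler geometry}\label{sc:prel}

This section fixes the definitions, which are those of \cite{BCS}, \cite{Sh}
and \cite{OS}, and proves two standard facts on gradient vector fields.

\subsection{Finsler manifolds}

Let $M$ be an $n$-dimensional $\cC^{\infty}$-manifold without boundary.
A chart $(U,(x^i))$ induces coordinates $(x^i,v^i)$ on $TU$.
We write $\del_i=\del/\del x^i$, $\vdel_i=\del/\del v^i$
and sum over repeated indices.
For a function $f$ on $TU$ and a vector field $V$,
the function $x \mapsto f(x,V(x))$ is denoted by $f(V)$.

A \emph{Finsler structure} is a function $F:TM \to [0,\infty)$, smooth on
$TM \setminus 0$ and positively $1$-homogeneous in $v$, such that, with
\[ L:=\frac{F^2}{2}, \qquad p_i:=\vdel_i L, \qquad g_{ij}:=\vdel_i \vdel_j L, \]
the matrix $(g_{ij}(v))$ defines an inner product $g_v$ for every $v \neq 0$.
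By Euler's theorem on homogeneous functions, $p_i v^i=2L$.
Neither reversibility nor completeness will be assumed.

The geodesic equation $\ddot{\eta}^i+G^i(\dot{\eta})=0$ is the Euler-Lagrange
equation of $L$. That is, the \emph{spray coefficients} $G^i$ are determined by
\begin{equation}\label{eq:EL}
g_{ik}G^k=v^k \del_k p_i-\del_i L.
\end{equation}
We put
\[ N^i_j:=\frac{1}{2}\vdel_j G^i, \qquad X:=v^k \del_k-G^k \vdel_k, \]
so that $X$ is the derivative along the geodesic flow.
Applying $\vdel_j$ to \eqref{eq:EL} and using $\vdel_j g_{ik}=\vdel_k g_{ij}$,
we get
\begin{equation}\label{eq:gN}
2g_{ik}N^k_j=Xg_{ij}+\del_j p_i-\del_i p_j \qquad \text{on } TU \setminus 0.
\end{equation}

A smooth function $f$ on $TU \setminus 0$ which is positively $r$-homogeneous,
$r \in \{1,2\}$, will always be extended by $0$ to the zero section.
Locally uniformly in $x$, it satisfies
\begin{equation}\label{eq:hom}
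|f|+|\del_i f| \le C|v|^r, \qquad |\vdel_i f| \le C|v|^{r-1} \qquad (v \neq 0).
\end{equation}
Hence $f$ is locally Lipschitz on $TU$. If $r=2$, then $f$ is $\cC^1$
and its derivatives vanish on the zero section.
In particular, \emph{$G^i$ is $\cC^1$ on all of $TU$}.

The coefficients of the Chern connection satisfy
$\Gamma^i_{jk}(v)v^k=N^i_j(v)$ (\cite[Chapter~2]{BCS}).
Thus the \emph{covariant derivative} $\Nabla V:w \mapsto D^V_w V$
of a vector field $V$ has the components
\begin{equation}\label{eq:DV}
(\Nabla V)^i_j=\del_j V^i+N^i_j(V), \qquad
 (D^V_V V)^i=V^j \del_j V^i+G^i(V).
\end{equation}
The reader may take \eqref{eq:DV} as the definition.
We use it also at the zeros of $V$, where $(\del_j V^i)$ is a tensor by itself.

\subsection{Nonlinear Laplacian}

Let $m$ be a positive $\cC^{\infty}$-measure on $M$, locally
$dm=e^{\Phi}\,dx^1 \cdots dx^n$, and put
$\Div_m V:=\del_i V^i+V^i \del_i \Phi$.
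The Legendre transform $v \mapsto p_i(v)\,dx^i$ is a positively $1$-homogeneous
bijection from $TM$ to $T^*M$, and a diffeomorphism off the zero sections.
The \emph{gradient}, \emph{Laplacian} and \emph{Hessian} of a function $u$
are given by
\[ p_i(\Nabla u)=\del_i u, \qquad \Lap u:=\Div_m(\Nabla u), \qquad
 \Nabla^2 u:=\Nabla(\Nabla u). \]
On $M_u:=\{\Nabla u \neq 0\}$, we denote by $\|\cdot\|_{HS(\Nabla u)}$
the Hilbert-Schmidt norm of $g_{\Nabla u}$ and set
\[ \nabla^{\Nabla u}f:=g^{ij}(\Nabla u)\,\del_j f\,\del_i, \qquad
 \Delta^{\Nabla u}f:=\Div_m(\nabla^{\Nabla u}f), \]
where $(g^{ij})=(g_{ij})^{-1}$.
On $M \setminus M_u$, both $\nabla^{\Nabla u}f$ and
$\|\Nabla^2 u\|_{HS(\Nabla u)}$ are understood to be $0$.

We need three basic properties of Sobolev functions (see \cite[\S 2.1]{Zi}).
A function $f \in L^2_{\loc}$ lies in $H^1_{\loc}$ if and only if its difference
quotients are locally bounded in $L^2$.
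In that case $f$ has a version which is locally absolutely continuous on almost all
coordinate lines, and the classical partial derivatives of such a version
agree a.e.\ with the weak ones.
Finally, $Df=0$ a.e.\ on $\{f=0\}$.

Let $u \in H^2_{\loc}(M)$ and $V=\Nabla u$.
The bounds \eqref{eq:hom} for the inverse Legendre transform give, locally,
\[ |V(x+h)-V(x)| \le C\big( |h|\,|Du(x)|+|Du(x+h)-Du(x)| \big). \]
Hence $V \in H^1_{\loc}$, and $\Nabla^2 u$ and $\Lap u$ vanish a.e.\ on
$M \setminus M_u$.

\begin{lemma}\label{lm:grad}
For $u \in H^2_{\loc}(M)$ and $V=\Nabla u$, we have
\[ \tr\big( (\Nabla V)^2 \big)=\|\Nabla^2 u\|^2_{HS(\Nabla u)}, \qquad
 D^V_V V=\nabla^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg) \]
a.e.\ on $M$. If $u$ is smooth, then these hold at every point of $M_u$.
\end{lemma}

\begin{proof}
All four terms vanish a.e.\ on $M \setminus M_u$.
At a.e.\ point of $M_u$ (at every point, if $u$ is smooth)
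the classical chain rule applies along the coordinate lines.
We evaluate functions on $TU$ at $V$.
Differentiating $p_i(V)=\del_i u$ gives
\begin{equation}\label{eq:dV}
g_{ik}\del_j V^k=\del_i \del_j u-\del_j p_i.
\end{equation}
Together with \eqref{eq:gN}, this shows that
\[ g_{ik}(\Nabla V)^k_j
 =\del_i \del_j u+\frac{1}{2}(Xg_{ij}-\del_j p_i-\del_i p_j) \]
is symmetric in $i$ and $j$. So $\Nabla V$ is self-adjoint for $g_V$,
which implies the first claim.
Next, by \eqref{eq:dV}, \eqref{eq:EL} and $p_j(V)=\del_j u$,
\[ g_{ik}(D^V_V V)^k=V^j \del_i \del_j u-\del_i L
 =\del_i \big[ V^j \del_j u-L(V) \big]. \]
The function in brackets equals $V^j p_j(V)-L(V)=L(V)$,
and the second claim follows.
\end{proof}

\subsection{Ricci curvature}

The \emph{curvature tensor} and the \emph{Ricci curvature} are defined by
\begin{equation}\label{eq:R}
R^i_j:=\del_j G^i-XN^i_j-N^i_k N^k_j, \qquad \Ric:=R^i_i
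\end{equation}
(\cite[\S 6.1]{Sh}; see \cite[\S 2.4]{Osur} for the present normalization of $G^i$).
Put
\[ \Psi:=\frac{1}{2}\log\det(g_{ij})-\Phi, \qquad \bS:=X\Psi. \]
Along a geodesic $\eta$ we have $m=e^{-\Psi(\dot{\eta})}\vol_{g_{\dot{\eta}}}$,
and the first two derivatives of $\Psi(\dot{\eta})$ are
$\bS(\dot{\eta})$ and $(X\bS)(\dot{\eta})$.
Ohta's definition \cite{Oint} therefore reads as follows.

\begin{definition}[Weighted Ricci curvature]
We set
\[ \Ric_{\infty}:=\Ric+X\bS, \qquad
 \Ric_N:=\Ric_{\infty}-\frac{\bS^2}{N-n} \quad \text{for } N \in (n,\infty), \]
and $\Ric_n:=\lim_{N \downarrow n}\Ric_N \in [-\infty,\infty)$.
These functions are positively $2$-homogeneous and vanish on the zero section.
\end{definition}

\begin{remark}
In \cite{OS}, $\Ric(V)$ is described as the Ricci curvature of the Riemannian
metric $g_V$ in the direction $V$, where $V \neq 0$ has geodesics as its integral curves.
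It is classical that this agrees with \eqref{eq:R} (\cite[\S 6.2]{Sh}).
Although we shall not use it, here is the reason.
The Lagrangians $L$ and $g_V(v,v)/2$ have the same $2$-jet along the graph of $V$,
so they have the same $G^i$ there by \eqref{eq:EL}.
As $X$ is tangent to the graph, they have the same $N^i_j$ and $XN^i_j$ there
by \eqref{eq:gN}.
Differentiating $G^i(V)$, we see that they also have the same $\del_j G^i$,
and thus the same $R^i_j$.
\end{remark}

\section{Bochner-Weitzenb\"ock formula}\label{sc:BW}

We prove an identity for smooth vector fields, which are allowed to vanish,
and extend it to vector fields of class $H^1_{\loc}$ by continuity.
The two theorems are obtained by substituting $V=\Nabla u$.

\subsection{Point-wise calculation}

Call a chart \emph{unimodular} if $\Phi \equiv 0$ in it.
Such charts cover $M$: given any chart centered at a point, replace $x^1$ by
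\[ \int_0^{x^1} e^{\Phi(t,x^2,\ldots,x^n)} \,dt \]
and keep $x^2,\ldots,x^n$. This change of variables has Jacobian $e^{\Phi}$.

\begin{lemma}\label{lm:uni}
In a unimodular chart we have, on all of $TU$,
\[ \bS=N^i_i, \qquad \Ric_{\infty}=\del_i G^i-N^i_j N^j_i. \]
\end{lemma}

\begin{proof}
Contracting \eqref{eq:gN} with $g^{ij}$ yields
$2N^i_i=g^{ij}Xg_{ij}=X\log\det(g_{ij})=2\bS$.
Hence $X\bS$ cancels the term $-XN^i_i$ in the trace of \eqref{eq:R}.
On the zero section all terms are $0$.
\end{proof}

\begin{lemma}\label{lm:V}
Every $\cC^{\infty}$-vector field $V$ satisfies, at every point of $M$,
\begin{equation}\label{eq:V}
\Div_m(D^V_V V)-D(\Div_m V)(V)=\Ric_{\infty}(V)+\tr\big( (\Nabla V)^2 \big).
\end{equation}
\end{lemma}

\begin{proof}
We work in a unimodular chart. Since $G^i$ is $\cC^1$, the left hand side is
\begin{align*}
&\del_i \big[ V^j \del_j V^i+G^i(V) \big]-V^j \del_j \del_i V^i \\
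&=\del_i V^j\,\del_j V^i+2N^i_j(V)\,\del_i V^j+(\del_i G^i)(V) \\
&=\big( \del_j V^i+N^i_j(V) \big) \big( \del_i V^j+N^j_i(V) \big)
 +(\del_i G^i-N^i_j N^j_i)(V).
\end{align*}
By \eqref{eq:DV} and Lemma~\ref{lm:uni}, this is the right hand side.
\end{proof}

\begin{theorem}[Point-wise formula, {\cite[Theorem~3.3]{OS}}]\label{th:pw}
Let $u \in \cC^{\infty}(M)$ and $N \in [n,\infty]$. At every point of $M_u$,
\begin{align}
\Delta^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg)-D(\Lap u)(\Nabla u)
&=\Ric_{\infty}(\Nabla u)+\|\Nabla^2 u\|_{HS(\Nabla u)}^2 \label{eq:BW}\\
&\ge \Ric_N(\Nabla u)+\frac{(\Lap u)^2}{N}. \label{eq:N-BW}
\end{align}
\end{theorem}

\begin{proof}
The vector field $\Nabla u$ is smooth on the open set $M_u$,
so Lemmas~\ref{lm:V} and \ref{lm:grad} give \eqref{eq:BW}.
Put $s:=\bS(\Nabla u)$.
By \eqref{eq:DV} and Lemma~\ref{lm:uni}, we have $\Lap u=\tr\Nabla^2 u-s$.
For $N \in (n,\infty)$, two applications of the Cauchy-Schwarz inequality show
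\[ \frac{(\Lap u)^2}{N} \le \frac{(\tr\Nabla^2 u)^2}{n}+\frac{s^2}{N-n}
 \le \|\Nabla^2 u\|_{HS(\Nabla u)}^2+\frac{s^2}{N-n}. \]
This is \eqref{eq:N-BW}. Letting $N \downarrow n$ and $N \to \infty$
settles the other two cases.
\end{proof}

\subsection{Integrated formula}

\begin{lemma}\label{lm:weak}
For every vector field $V$ of class $H^1_{\loc}$ and every
$\phi \in \cC_c^{\infty}(M)$,
\begin{equation}\label{eq:weak}
\begin{split}
&\int_M \big\{ \Div_m(\phi V)\Div_m V-D\phi(D^V_V V) \big\} \,dm \\
&\qquad =\int_M \phi \big\{ \Ric_{\infty}(V)+\tr\big( (\Nabla V)^2 \big) \big\} \,dm.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity, we can assume that $\phi$ is supported in a chart.
For smooth $V$, multiply \eqref{eq:V} by $\phi$ and integrate by parts,
noting that $D^V_V V$ is $\cC^1$.
For general $V$, take mollifications $V_k \to V$ in $H^1$ near the support of $\phi$.
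Along a subsequence, $V_k$ and $\del V_k:=(\del_j V_k^i)$ converge a.e.\ and are
dominated by a single $L^2$-function.
By \eqref{eq:hom} and \eqref{eq:DV}, both integrands in \eqref{eq:weak} are continuous
functions of $(x,V,\del V)$ bounded in absolute value by $C(|V|^2+|\del V|^2)$.
So \eqref{eq:weak} passes to the limit by dominated convergence.
\end{proof}

We write $H^1_c(M)$ for the space of compactly supported functions in $H^1_{\loc}(M)$.

\begin{theorem}[Integrated formula, {\cite[Theorem~3.6]{OS}}]\label{th:int}
Let $u \in H^2_{\loc}(M) \cap \cC^1(M)$ satisfy $\Lap u \in H^1_{\loc}(M)$,
and let $\phi \in H^1_c(M) \cap L^{\infty}(M)$. Then
\begin{equation}\label{eq:int}
\begin{split}
&-\int_M D\phi \bigg( \nabla^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg) \bigg) \,dm \\
&\qquad =\int_M \phi \big\{ D(\Lap u)(\Nabla u)+\Ric_{\infty}(\Nabla u)
 +\|\Nabla^2 u\|_{HS(\Nabla u)}^2 \big\} \,dm.
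\end{split}
\end{equation}
If moreover $\phi \ge 0$, then, for every $N \in [n,\infty]$,
\begin{equation}\label{eq:N-int}
\begin{split}
&-\int_M D\phi \bigg( \nabla^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg) \bigg) \,dm \\
&\qquad \ge \int_M \phi \bigg\{ D(\Lap u)(\Nabla u)+\Ric_N(\Nabla u)
 +\frac{(\Lap u)^2}{N} \bigg\} \,dm.
\end{split}
\end{equation}
$($For $N=n$ the last integral may be $-\infty$, and $0 \cdot (-\infty):=0$.$)$
\end{theorem}

\begin{proof}
Suppose first that $\phi$ is smooth, and put $V=\Nabla u$ in \eqref{eq:weak}.
Since $\Lap u \in H^1_{\loc}(M)$, we have
\[ \int_M \Div_m(\phi V)\,\Lap u \,dm=-\int_M \phi\,D(\Lap u)(V) \,dm, \]
and Lemma~\ref{lm:grad} turns \eqref{eq:weak} into \eqref{eq:int}.

A general $\phi$ is the limit, in $H^1$ and a.e., of uniformly bounded smooth
functions supported in a fixed compact set.
The vector field on the left of \eqref{eq:int} is $D^V_V V$,
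which lies in $L^2_{\loc}$ because $V$ is locally bounded.
The function in braces on the right lies in $L^1_{\loc}$.
Hence both sides converge, and \eqref{eq:int} holds for $\phi$.

Finally, the proof of the inequality \eqref{eq:N-BW} was algebraic, so that
\[ \Ric_{\infty}(\Nabla u)+\|\Nabla^2 u\|_{HS(\Nabla u)}^2
 \ge \Ric_N(\Nabla u)+\frac{(\Lap u)^2}{N} \]
a.e.\ on $M_u$. Both sides vanish a.e.\ on $M \setminus M_u$.
Thus \eqref{eq:int} implies \eqref{eq:N-int}.
\end{proof}

\section{Applications}\label{sc:appl}

Theorem~\ref{th:int} is the form in which the Bochner-Weitzenb\"ock formula is used
in \cite[Section~4]{OS} to derive the Bakry-\'Emery, Li-Yau and Harnack estimates,
and we do not repeat those arguments.
We record instead that the hypotheses $u \in \cC^1(M)$ and
$\Lap u \in H^1_{\loc}(M)$ can be dropped if the formula is written in divergence form.

\begin{corollary}\label{cr:H2}
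For every $u \in H^2_{\loc}(M)$ we have, in the sense of distributions on $M$,
\begin{align*}
&\Div_m \bigg( \nabla^{\Nabla u} \bigg( \frac{F(\Nabla u)^2}{2} \bigg)
 -\Lap u \cdot \Nabla u \bigg) \\
&\qquad =\Ric_{\infty}(\Nabla u)+\|\Nabla^2 u\|_{HS(\Nabla u)}^2-(\Lap u)^2.
\end{align*}
In particular, if $M$ is compact, then the right hand side has integral zero.
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{lm:weak} and \ref{lm:grad} to $V=\Nabla u$,
and expand $\Div_m(\phi V)=D\phi(V)+\phi\Lap u$.
For the last assertion take $\phi \equiv 1$.
\end{proof}

\end{document}
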